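\documentclass[10pt,reqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\GO}{\Omega}
\newcommand{\GG}{\Gamma}
\newcommand{\Ge}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}
\title{Inclusions neutral to all uniform strains which attain the Hashin--Shtrikman bounds on both bulk and shear moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
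Hashin's coated ball is neutral to hydrostatic strain and attains the Hashin--Shtrikman bound on the bulk modulus. We construct a counterpart for the full system of linear elasticity: a two-phase inclusion which disturbs no uniform strain, in a matrix whose bulk and shear moduli both have the Hashin--Shtrikman values. The inclusion may have any shape, and its core consists of countably many copies of any prescribed convex body. So the shear bound, known to be reached by hierarchical limits, is attained by an actual periodic composite. We also determine which anisotropic optimal tensors admit neutral inclusions, and show that the particles must be convex.
\end{abstract}

\section{Introduction}

In this paper we construct two-phase elastic inclusions that leave every uniform strain undisturbed. We deduce that the Hashin--Shtrikman bounds on the bulk and shear moduli are attained exactly, and simultaneously, by an actual microstructure.

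Let us first fix the setting. Let $d\ge2$, let $\GO\subset\Rbb^d$ be a bounded open set, and let $D\subset\GO$ be measurable, with volume fraction $f=|D|/|\GO|\in(0,1)$. We call $D$ the core, $\GO\setminus D$ the shell, and $\Rbb^d\setminus\GO$ the matrix. The core need not be connected. The points having a neighborhood contained in $D$ up to a null set form an open set, and its components are called the \emph{particles} of $D$. The elasticity tensor is
$$
C=C_c\,\chi_D+C_s\,\chi_{\GO\setminus D}+C_m\,\chi_{\Rbb^d\setminus\GO},
$$
where $C_c,C_s,C_m$ are symmetric linear maps on the space of symmetric matrices. We assume $C_s>0$ and $C_c\ge0$, so that pores are allowed. Let $e(u)$ denote the symmetric part of $\nabla u$.

The inclusion is \emph{neutral} in the matrix $C_m$ if for every symmetric matrix $\Ge$ there is $v\in H^1_0(\GO)^d$, extended by zero, such that $u=\Ge x+v$ satisfies
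\beq\label{lame}
\nabla\cdot Ce(u)=0\quad\mbox{in }\Rbb^d .
\eeq
When $\GO$ is the unit cube, $v$ solves the cell problem of the periodic composite with this cell, so $C_m$ is the effective tensor of that composite.

Suppose that the two phases are isotropic, with bulk moduli $\kappa_c,\kappa_s$ and shear moduli $\mu_c,\mu_s$. Put
\beq\label{HS}
\kappa_m=\kappa_s+\frac{f(\kappa_c-\kappa_s)}{1+(1-f)a(\kappa_c-\kappa_s)},\qquad
\mu_m=\mu_s+\frac{f(\mu_c-\mu_s)}{1+(1-f)b(\mu_c-\mu_s)},
\eeq
where
$$
a=\frac{d}{d\kappa_s+2(d-1)\mu_s},\qquad b=\frac{2(\kappa_s+2\mu_s)\,a}{(d+2)\mu_s}.
$$
Hashin and Shtrikman \cite{HS} showed that these numbers bound the moduli of every isotropic composite of the two phases. They are upper bounds if the shell phase has the larger moduli, and lower bounds if it has the smaller ones. Hashin's coated ball \cite{hashin} is neutral to hydrostatic strain, and filling space with such balls gives a composite with bulk modulus $\kappa_m$. Coated ellipsoids, Vigdergauz structures and E-inclusions are further microstructures which are optimal for bulk loading \cite{GK,LJL,milton}.

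To our knowledge no such microstructure has been found for the shear bound. A coated ball can only cancel the leading term of the perturbation of a shear field \cite{CL}, and Kang \cite{kang} asked whether inclusions neutral to shear exist. Norris \cite{norris}, Milton \cite{milton86}, and Francfort and Murat \cite{FM} proved that the value $\mu_m$ cannot be improved. Their constructions, however, are limits of composites in which the ratio of successive length scales tends to infinity. Periodic plate lattices come close to the bounds at low density \cite{BWM}, while for a planar problem with a single shear load periodic microstructures are not optimal \cite{AA}.

There is also strong rigidity when the core is connected. For conductivity, Milton and Serkov \cite{MS} and Kang and Lee \cite{KL} proved that a planar coated inclusion neutral to two independent fields consists of confocal ellipses; see \cite{KLS} for three dimensions. Both \cite{KL} and \cite{KLS} rest on the fact that neutrality makes the field in the core uniform. We keep this uniformity but allow infinitely many particles, and then almost all rigidity disappears.

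By a convex body we mean a compact convex set $B$ with nonempty interior, and by a \emph{copy} of $B$ a set $x_0+sB$ with $s>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $\GO\subset\Rbb^d$ be a bounded open set, let $B$ be a convex body, and let $0<f<1$. There is a set $D\subset\GO$ with $|D|=f|\GO|$, which is a countable union of disjoint copies of $B$ and whose particles are the interiors of these copies, with the following property. For all $\kappa_s,\mu_s>0$ and $\kappa_c,\mu_c\ge0$, the inclusion is neutral in the isotropic matrix with the moduli \eqref{HS}, and the strain is constant in $D$.
\end{theorem}

The set $D$ does not depend on the moduli. Taking for $\GO$ a cube and for $B$ a ball, we obtain a periodic packing of balls which attains both bounds. The same packing attains the Hashin--Shtrikman bound for conductivity (section 2). Theorem \ref{main} also yields bounded unions of balls that have Eshelby's uniformity property for \emph{all} loadings (section 3). For a single Lipschitz inclusion this property characterizes ellipsoids \cite{KM,liu}, and the examples with several components in \cite{KKM,liu} concern special loadings.

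We next allow anisotropy. Write $y\odot\xi=\frac12(y\otimes\xi+\xi\otimes y)$. For $\xi\ne0$ define the acoustic tensor $L(\xi)$ and the map $\GG(\xi)$ on symmetric matrices by
$$
L(\xi)y=\big(C_s(y\odot\xi)\big)\xi,\qquad \GG(\xi)T=\big(L(\xi)^{-1}T\xi\big)\odot\xi .
$$
Let $\Gcal$ be the convex hull of $\{\GG(\xi):|\xi|=1\}$. With $S=C_c-C_s$, put
\beq\label{lam}
C_*(G)=C_s+f\,[I+(1-f)SG]^{-1}S,\qquad G\in\Gcal .
\eeq
These are the effective tensors of sequential laminates, and $G=\GG(\xi)$ gives the simple laminate with normal $\xi$ \cite{FM}. They are optimal: if $S$ is positive (negative) definite, every composite with volume fraction $f$ is bounded from below (above) by one of them \cite{avell}.

\begin{theorem}\label{aniso}
Suppose that $C_c>0$ and that $S$ is positive or negative definite. For $G\in\Gcal$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ lies in the relative interior of $\Gcal$.
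\item[(ii)] Some inclusion with volume fraction $f$ is neutral in $C_*(G)$.
\item[(iii)] For every bounded open $\GO$ and every convex body $B$, there is such an inclusion of shape $\GO$ whose core is a union of disjoint copies of $B$.
\end{itemize}
\end{theorem}

For an isotropic shell, the convexity of $B$ is necessary, and in the plane so is the infinite number of particles.

\begin{theorem}\label{shape}
Under the assumptions of Theorem \ref{aniso}, let $C_s$ be isotropic and let the inclusion be neutral in $C_*(G)$.
\begin{itemize}
\item[(a)] Every particle of $D$ is convex.
\item[(b)] If $d=2$ and $\GO$ is a simply connected Lipschitz domain, then $D$ is not a finite union of Lipschitz domains with disjoint closures contained in $\GO$.
\end{itemize}
\end{theorem}

We do not know whether (b) holds for $d\ge3$. Like Hashin's assemblage, our composites contain particles of arbitrarily small size. Unlike it, they have particles accumulating on the surfaces of other particles.

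Finally, the construction can be iterated, with any number of phases.

\begin{theorem}\label{multi}
Let $\Lcal$ be the smallest closed set of tensors which contains given positive definite tensors $C_1,\dots,C_N$ and is stable under simple lamination. If $C_m$ is an interior point of $\Lcal$, then every bounded open set can be partitioned among these phases so that it is neutral in $C_m$.
\end{theorem}

The starting point of the proofs is that all the loadings can be generated by one scalar potential, of fourth order in the isotropic case. Neutrality then becomes a free boundary problem for this potential. Its relaxation is governed by the cone of moments of positive measures on the sphere, which is familiar from lamination theory \cite{avell,FMT}. We solve the problem by convex integration, in the spirit of \cite{DM,MSv}. The new ingredient is an explicit function, built from the support function of $B$, which inserts a particle without leaving the cone. For conductivity, convex integration was recently used in \cite{OAI} to preserve two prescribed fields exactly.

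In section 2 we express the solutions of \eqref{lame} through the potential. Section 3 solves the free boundary problem and proves Theorem \ref{main}. In section 4 we show that optimal neutrality forces a uniform strain in the core, and complete the proofs of Theorems \ref{aniso} and \ref{shape}. Theorem \ref{multi} is proved in section 5.

\section{Potential representations of solutions}

The map $C_s^{1/2}\GG(\xi)C_s^{1/2}$ is the orthogonal projection onto the $d$-dimensional space $\{C_s^{1/2}(y\odot\xi):y\in\Rbb^d\}$. Hence
\beq\label{proj}
0\le G\le C_s^{-1},\qquad \operatorname{tr}(C_sG)=d\qquad\mbox{for all }G\in\Gcal .
\eeq
The map $I+(1-f)SG$ has the same eigenvalues as $I+(1-f)G^{1/2}SG^{1/2}$. Since $S\ge-C_s$, these are at least $f$, so \eqref{lam} is well defined.

Let $\Pcal$ be the space of real homogeneous polynomials of even degree $n\ge2$, and let $p\in\Pcal$ be positive on $\Rbb^d\setminus\{0\}$. We regard $\nabla^n\psi(x)$ as the element $r\mapsto r(\p)\psi(x)$ of $\Pcal^*$. For $A\in\Pcal^*$ we denote by $q_A\in\Pcal$ the polynomial with $\nabla^nq_A=A$. Let $\delta_\xi\in\Pcal^*$ be evaluation at $\xi$, so that
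$$
\nabla^n\big[\zeta(\xi\cdot x)\big]=\zeta^{(n)}(\xi\cdot x)\,\delta_\xi .
$$
For a probability measure $m$ on $S^{d-1}$, set
\beq\label{defA}
A=(1-f)\int\frac{\delta_\xi}{p(\xi)}\,dm(\xi),\qquad G=\int\GG(\xi)\,dm(\xi).
\eeq
We consider the problem of finding $D\subset\GO$ and $\psi\in H^n_0(\GO)$ such that
\beq\label{free}
\left\{
\begin{array}{ll}
\nabla^n\psi=-A\quad&\mbox{a.e. in }D,\\
p(\p)\psi=f&\mbox{a.e. in }\GO\setminus D .
\end{array}
\right.
\eeq
Since $A(p)=1-f$, a solution satisfies
\beq\label{defg}
p(\p)\psi=-g\quad\mbox{in }\Rbb^d,\qquad g:=\chi_D-f\chi_\GO .
\eeq
Integrating this shows that $|D|=f|\GO|$ holds automatically.

\begin{prop}\label{rep}
Suppose that $M(\xi)=p(\xi)L(\xi)^{-1}$ is a polynomial and that $(D,\psi)$ solves \eqref{free}. Then the inclusion is neutral in $C_*(G)$. The strain is constant on $D$, and on any other set where $\nabla^n\psi$ is constant.
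\end{prop}

\begin{proof}
Given $\Ge$, put
$$
T=[I+(1-f)SG]^{-1}S\Ge,\qquad v=M(\p)\,T\nabla\psi\in H^1_0(\GO)^d,\qquad u=\Ge x+v .
$$
By \eqref{defg},
\beq\label{veq}
\nabla\cdot C_se(v)=L(\p)v=T\nabla p(\p)\psi=-\nabla\cdot(gT).
\eeq
Each entry of $p(\xi)\GG(\xi)T$ is a polynomial $r\in\Pcal$, and the corresponding entry of $e(v)$ is $r(\p)\psi$. So \eqref{defA} and \eqref{free} give
$$
e(u)=\Ge-(1-f)GT\quad\mbox{in }D .
$$
By the choice of $T$ it follows that $Se(u)=T$ in $D$. Also $C_*(G)\Ge=C_s\Ge+fT$. Hence, with $C_m=C_*(G)$, the stress in each of the three regions is
$$
Ce(u)=C_m\Ge+C_se(v)+gT,
$$
and it is divergence free by \eqref{veq}.
\end{proof}

The choice $p=\det L$ is always possible. If $C_s$ is isotropic, with Lam\'e constants $\mu_s$ and $\lambda_s=\kappa_s-2\mu_s/d$, then for $|\xi|=1$
\beq\label{isoG}
\GG(\xi)T=\frac1{\mu_s}(T\xi)\odot\xi-\frac{\lambda_s+\mu_s}{\mu_s(\lambda_s+2\mu_s)}(\xi\cdot T\xi)\,\xi\otimes\xi ,
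\eeq
and $p=|\xi|^4$ serves for all values of the moduli. Let $m_0$ be the uniform probability measure. We have
$$
\int\xi\otimes\xi\,dm_0=\frac Id,\qquad \int(\xi\cdot T\xi)\,\xi\otimes\xi\,dm_0=\frac{(\operatorname{tr}T)I+2T}{d(d+2)} .
$$
So $G=\int\GG\,dm_0$ is multiplication by $a/d$ on multiples of $I$, and by $b/2$ on trace-free matrices. An isotropic tensor acts on these two spaces by $d\kappa$ and $2\mu$. Thus \eqref{lam} reduces to \eqref{HS}.

With $p=|\xi|^4$ and $m=m_0$, the same $\psi$ solves the conductivity problem. For $t\in\Rbb^d$, the function $v=\sigma_s^{-1}t\cdot\nabla\Delta\psi$ satisfies $\sigma_s\Delta v=-\nabla\cdot(gt)$, and $\nabla v=-(1-f)t/(d\sigma_s)$ in $D$. The computation above then shows that the inclusion is neutral to all uniform electric fields for the Hashin--Shtrikman conductivity
$$
\sigma_m=\sigma_s+\frac{f(\sigma_c-\sigma_s)}{1+(1-f)(\sigma_c-\sigma_s)/(d\sigma_s)} .
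$$

\section{The free boundary value problem}

Let $\Kcal\subset\Pcal^*$ be the set of finite sums $\sum s_i\delta_{\xi_i}$ with $s_i\ge0$ and $|\xi_i|=1$. It is a closed convex cone, whose dual cone consists of the nonnegative polynomials in $\Pcal$. Its interior $\Kcal^\circ$ therefore consists of those $A$ for which $A(r)>0$ whenever $r\ge0$ and $r\ne0$. In particular, the integral of $\delta_\xi$ against a positive density over a nonempty open subset of the sphere lies in $\Kcal^\circ$. Note also that $\Kcal^\circ+\Kcal\subset\Kcal^\circ$. Put
$$
\Ucal=\{A\in\Kcal^\circ: A(p)<1\}.
$$
This set is open and convex, and it is bounded because $p>0$ on the sphere.

\begin{theorem}\label{exist}
Let $A\in\Ucal$ and $f=1-A(p)$. Let $\GO$ be a bounded open set and $B$ a convex body. There are a countable family of disjoint copies of $B$ in $\GO$, covering $\GO$ up to a null set, and a subfamily with union $D$, such that \eqref{free} has a solution $\psi\in H^n_0(\GO)\cap W^{n,\infty}(\Rbb^d)$. Moreover, $\nabla^n\psi$ is constant on each copy, and the particles of $D$ are the interiors of the copies in the subfamily.
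\end{theorem}

Let $d\xi$ be the multiple of the surface measure on $S^{d-1}$ for which $\int p\,d\xi=1$, and put $J=\int\delta_\xi\,d\xi$. Then $J\in\Kcal^\circ$ and $J(p)=1$. The first lemma inserts one copy of $B$ into the background $J$.

\begin{lemma}\label{insert}
There is a compactly supported $\phi\in W^{n,\infty}(\Rbb^d)$, of class $C^n$ outside $B$, such that $Y:=J+\nabla^n\phi$ vanishes a.e. in $B$ and takes its values in $\Kcal^\circ$ outside $B$.
\end{lemma}

\begin{proof}
We may assume $0\in B$. Let $h(\xi)=\max_{y\in B}\xi\cdot y$, and define
$$
U(x)=\frac2{n!}\int_{S^{d-1}}\big(\xi\cdot x-h(\xi)\big)_+^n\,d\xi .
$$
Then $U\in W^{n,\infty}_{\rm loc}$, $U=0$ in $B$, and
$$
\nabla^nU(x)=2\int_{\{\xi\cdot x>h(\xi)\}}\delta_\xi\,d\xi .
$$
Let $x\notin B$. Since $B$ is convex, the concave function $\xi\mapsto\xi\cdot x-h(\xi)$ is positive on a nonempty open convex cone. Its zeros lie on the boundary of that cone, which meets the sphere in a null set. Hence $\nabla^nU(x)\in\Kcal^\circ$, and $\nabla^nU$ is continuous at $x$.

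As $n$ is even, $q_J(x)=\frac2{n!}\int(\xi\cdot x)_+^n\,d\xi$. Differentiating under the integral, we find
$$
|\nabla^j(U-q_J)(x)|\le C|x|^{n-j-1},\qquad 0\le j\le n,\quad |x|\ge1 .
$$
For $j=n$ this holds because $\{\xi:0<\xi\cdot x\le h(\xi)\}$ has measure $O(1/|x|)$. Take $\eta\in C_c^\infty(\Rbb^d)$ equal to $1$ on the unit ball, and put $\phi=\eta(x/R)(U-q_J)$. Then $Y=\nabla^nU$ for $|x|<R$, and $Y=J+O(1/R)$ for $|x|\ge R$. It suffices to take $R$ large.
\end{proof}

The second lemma is the usual lamination step of convex integration.

\begin{lemma}\label{split}
Let $A^+,A^-\in\Ucal$ satisfy $A^+-A^-=s\delta_\xi$, and let $A=\theta A^++(1-\theta)A^-$ with $0<\theta<1$. For every nonempty bounded open set $V$ and every $\gamma>0$ there is $\psi\in C_c^\infty(V)$ such that $A+\nabla^n\psi\in\Ucal$ everywhere, and $A+\nabla^n\psi$ equals $A^+$ and $A^-$ on two nonempty open sets of total volume greater than $(1-\gamma)|V|$.
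\end{lemma}

\begin{proof}
Mollify the periodic step function which equals $1-\theta$ on a fraction $\theta$ of the period and $-\theta$ on the rest. The result has mean zero, so it is $\zeta^{(n)}$ for a smooth periodic $\zeta$. Choose $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$ and $\eta=1$ on an open set of nearly full measure. Put $\psi=sk^{-n}\eta(x)\zeta(k\,\xi\cdot x)$. Then
$$
A+\nabla^n\psi=A+\eta\,\zeta^{(n)}(k\,\xi\cdot x)(A^+-A^-)+O(1/k),
$$
and the error vanishes where $\eta$ is locally constant. The main term lies on the segment $[A^-,A^+]$, which is a compact subset of $\Ucal$. The claim follows for a fine mollification and large $k$.
\end{proof}

Let $V$ be open and $A\in\Ucal$. A \emph{partial solution} in $V$ with background $A$ consists of a function $\psi\in W^{n,\infty}(\Rbb^d)$ with compact support in $V$, and of finitely many disjoint copies of $B$ in $V$, each labelled core or shell, such that $Z=A+\nabla^n\psi$ has these properties:
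\begin{itemize}
\item $Z=0$ on each core copy;
\item on each shell copy, $Z$ is a constant in $\Kcal$ with $Z(p)=1$;
\item on the rest of $V$, called the \emph{free part}, $\psi$ is $C^n$ and $Z\in\Ucal$.
\end{itemize}
All values of $Z$ lie in the bounded set $\overline{\Ucal}$. It is essential that the constant in the next lemma does not degenerate as $A$ approaches $\p\Ucal$.

\begin{lemma}\label{step}
There is $c_0>0$, depending only on $p$ and $B$, such that for every $A\in\Ucal$ and every open cube $Q$ there is a partial solution in $Q$ with background $A$ whose copies cover a volume at least $c_0|Q|$ and include a shell copy.
\end{lemma}

\begin{proof}
Let $\phi$ and $Y$ be as in Lemma \ref{insert}. Choose $\alpha>0$ so small that $A-\alpha J\in\Kcal^\circ$ and $\alpha\sup Y(p)<1$. Then choose $0<\beta<1-A(p)$ so small that $\alpha J-\beta Y\in\Kcal^\circ$ everywhere. Write
$$
A=\alpha J+\sum_{i=1}^ls_i\delta_{\xi_i},\quad s_i>0,\qquad A_j=\alpha J+\sum_{i=1}^js_i\delta_{\xi_i}.
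$$
For $1\le j\le l$ let $A_j^+=A_j+t_j\delta_{\xi_j}$, where $t_j>0$ is fixed by $A_j^+(p)=1-\beta$. All these functionals lie in $\Ucal$, and $A_j$ lies strictly between $A_{j-1}$ and $A_j^+$.

Apply Lemma \ref{split} to $A=A_l$ in $Q$, then to $A_{l-1}$ in the open set where that value is taken, and so on. We obtain a function in $C_c^\infty(Q)$ for which $Z\in\Ucal$, and for which $Z$ equals $A_0=\alpha J,A_1^+,\dots,A_l^+$ on nonempty open sets of total volume at least $|Q|/2$.

In the background $\alpha J$, adding $\alpha\phi$ gives $Z=\alpha Y$. This vanishes on $B$ and lies in $\Ucal$ outside $B$, so it creates a core copy.

In the background $A_j^+$, adding $-\beta\phi$ gives
$$
Z=(A_j^+-\alpha J)+\beta J+(\alpha J-\beta Y)\in\Kcal^\circ,\qquad Z(p)=1-\beta Y(p).
$$
On $B$ this is a constant with $Z(p)=1$, and outside $B$ we have $Z(p)<1$. So it creates a shell copy.

Both operations are preserved by the rescaling $\phi\mapsto s^n\phi((x-x_0)/s)$. Let $Q_0$ be an open cube containing $B$ and the support of $\phi$. Cover half the volume of each of the open sets above by finitely many disjoint cubes, and perform the appropriate rescaled operation in each. The lemma follows with $c_0=|B|/(4|Q_0|)$.
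\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We construct partial solutions $\psi_k$ in $\GO$ with background $A$ and free parts $V_k$, starting from $\psi_1=0$ and $V_1=\GO$.

Given $\psi_k$, choose a compact set $K\subset V_k$ such that $|K|\ge|V_k|/2$ and every point of $V_k$ is within $1/k$ of $K$. Consider the cubes $Q$ of a fine grid that meet $K$; we require their diameter to be less than $1/k$. In each of them replace $\psi_k$ by $\psi_k+\eta_Q(P_Q-\psi_k)$. Here $P_Q$ is the Taylor polynomial of degree $n$ of $\psi_k$ at the center of $Q$, and $\eta_Q$ is a fixed cutoff, rescaled to $Q$, which equals $1$ on the concentric cube of half the side length. This changes $Z$ by at most a constant times its oscillation on $Q$. Near $K$, the function $Z$ is uniformly continuous and has values in a compact subset of $\Ucal$. So if the grid is fine enough we still have a partial solution, and $Z$ is now constant on each of the smaller cubes.

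Apply Lemma \ref{step} in each smaller cube, and call the result $\psi_{k+1}$. The old copies and the values of $Z$ on them are unchanged, and
$$
|V_{k+1}|\le(1-2^{-d-1}c_0)|V_k| .
$$
Moreover, every ball of radius $2/k$ centered in $V_k$ contains a shell copy.

The copies therefore cover $\GO$ up to a null set. The sequence $\nabla^n\psi_k$ is uniformly bounded, and it is eventually constant at almost every point. Hence $\psi_k$ converges in $H^n_0(\GO)$ to some $\psi\in W^{n,\infty}(\Rbb^d)$. Let $D$ be the union of the core copies. Then $\nabla^n\psi=-A$ in $D$, and $p(\p)\psi=1-A(p)=f$ on the shell copies. This is \eqref{free}.

It remains to identify the particles. Suppose that a ball $B_{2\rho}(x)$ is contained in $D$ up to a null set. It meets no shell copy, so $B_\rho(x)$ does not meet $V_k$ for large $k$. Thus $B_\rho(x)\cap\GO$ is covered by finitely many disjoint compact core copies contained in $\GO$. By connectedness, $B_\rho(x)$ lies in one of them.
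\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{exist} with $p=|\xi|^4$ and $A=(1-f)J$, which is \eqref{defA} for $m=m_0$. Then use Proposition \ref{rep} and the computation following \eqref{isoG}.
\end{proof}

The implication (i)$\Rightarrow$(iii) of Theorem \ref{aniso} follows in the same way, with $p=\det L$. Indeed, if $G$ is in the relative interior of $\Gcal$, then $G=\int\GG\,dm$ for a measure $m=tm_0+(1-t)m'$ with $t>0$, and the corresponding $A$ in \eqref{defA} lies in $\Ucal$. This argument uses no assumption on the sign of $S$. The implication (iii)$\Rightarrow$(ii) is trivial.

We close this section with Eshelby's property. Let $\GG$ also denote the Fourier multiplier with symbol $\GG(\xi)$. A polarization $P\in L^2$ in the medium $C_s$ produces the strain $-\GG P$. Take $\GO$ to be a ball in Theorem \ref{main}, and let $T$ be any symmetric matrix. Then
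$$
\GG(\chi_DT)=f\,\GG(\chi_\GO T)+\GG(gT).
$$
The first term is constant in $\GO$ by Eshelby's theorem \cite{esh}. The second is constant in $D$ by the proof of Proposition \ref{rep}. So every uniform polarization of $D$ produces a uniform strain in $D$.

\section{Uniformity of the strain in the core}

In this section the assumptions of Theorem \ref{aniso} are in force, and the inclusion is neutral in $C_m=C_*(G)$. Let $g=\chi_D-f\chi_\GO$, and let $\nu$ be the probability measure on $S^{d-1}$ with density proportional to
$$
\int_0^\infty|\hat g(t\xi)|^2t^{d-1}\,dt .
$$
This density is positive almost everywhere, since $\hat g$ is real analytic and not identically zero. The next lemma is the equality case of the Hashin--Shtrikman argument.

\begin{lemma}\label{uniform}
We have $G=\int\GG\,d\nu$. For every symmetric matrix $T$,
\beq\label{unif}
\GG(gT)=(1-f)GT\quad\mbox{a.e. in }D,\qquad \GG(gT)=0\quad\mbox{a.e. outside }\GO .
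\eeq
\end{lemma}

\begin{proof}
Let $u=\Ge x+v$ solve \eqref{lame}. Write $\chi_DSe(u)=\chi_DT+T'$, where $T$ is constant and $\int T'=0$. The field $Ce(u)-C_m\Ge$ is divergence free and vanishes outside $\GO$, so its integral is zero. The integral of $e(v)$ is also zero. Hence $C_m\Ge=C_s\Ge+fT$, which by \eqref{lam} means
\beq\label{epsT}
\Ge=\big(S^{-1}+(1-f)G\big)T .
\eeq
By \eqref{proj}, the maps $S^{-1}+(1-f)G$ and $S^{-1}+\GG$ are definite, with the sign of $S$. When $S<0$ we use here that $S^{-1}<-C_s^{-1}$. In particular, $T$ ranges over all symmetric matrices as $\Ge$ does.

Now $Ce(u)-C_m\Ge=C_se(v)+gT+T'$, so
\beq\label{ev1}
e(v)=-\GG(gT+T') .
\eeq
On the other hand, \eqref{epsT} and the definition of $T'$ give
\beq\label{ev2}
e(v)=S^{-1}T'-(1-f)GT\quad\mbox{in }D .
\eeq
Let $\la\cdot,\cdot\ra$ be the inner product of $L^2(\Rbb^d)$, and note that $\|g\|^2=f(1-f)|\GO|$. Pair \eqref{ev2} with $\chi_DT$ and with $T'$, and use \eqref{ev1} and $\int_\GO e(v)=0$. We obtain
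$$
\|g\|^2\,T:GT=\la gT,\GG(gT+T')\ra,\qquad \la T',S^{-1}T'\ra=-\la T',\GG(gT+T')\ra .
$$
By Plancherel's theorem, $\la gT,\GG(gT)\ra=\|g\|^2\,T:G_\nu T$, where $G_\nu=\int\GG\,d\nu$. Eliminating $\la gT,\GG T'\ra$ gives
\beq\label{HSid}
\|g\|^2\,T:(G_\nu-G)T=\la T',(S^{-1}+\GG)T'\ra .
\eeq
The right side has the sign of $S$ and vanishes only if $T'=0$. Thus $G_\nu-G$ is semidefinite. But $\operatorname{tr}(C_s(G_\nu-G))=0$ by \eqref{proj}. Therefore $G_\nu=G$, and then $T'=0$ for every loading. Now \eqref{ev1} and \eqref{ev2} give \eqref{unif}.
\end{proof}

If an affine function is nonnegative on $\Gcal$ and vanishes at $G=\int\GG\,d\nu$, then it vanishes at $\GG(\xi)$ for almost every $\xi$, and hence on all of $\Gcal$. So $G$ lies in the relative interior of $\Gcal$. This completes the proof of Theorem \ref{aniso}.

For Theorem \ref{shape} we need a convexity statement which requires no regularity of the phases. It uses the convex envelope, as in \cite{ALL}.

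\begin{lemma}\label{convex}
Let $w\in W^{2,d}_{\rm loc}(\Rbb^d)$ coincide outside a ball with a strictly convex quadratic polynomial. Suppose that $\Delta w\le1$, and that at almost every point either $\Delta w=1$ or $\nabla^2w\ge0$. Then $w$ is convex.
\end{lemma}

\begin{proof}
The convex envelope $\bar w$ is the infimum of the functions $\sum\theta_iw(\cdot+y_i)$, where $\theta_i\ge0$, $\sum\theta_i=1$ and $\sum\theta_iy_i=0$. Each of these has Laplacian at most $1$, so $\Delta\bar w\le1$. Being convex, $\bar w$ then belongs to $W^{2,\infty}_{\rm loc}$. Outside a large ball $\bar w=w$.

Suppose that the bounded open set $O=\{w>\bar w\}$ is not empty. Each point of $O$ lies inside a segment on which $\bar w$ is affine. So there is a measurable field of unit vectors $y(x)$ with $y\cdot\nabla^2\bar w\,y=0$ a.e. in $O$. For $0<\gamma<1$, put $E=I$ where $\Delta w=1$, and $E=y\otimes y+\gamma I$ elsewhere. Then
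$$
E:\nabla^2(w-\bar w)\ge-\gamma,\qquad \det E\ge\gamma^{d-1}\qquad\mbox{a.e. in }O .
$$
Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} states that if $z\in W^{2,d}_{\rm loc}(O)\cap C(\overline O)$ vanishes on $\p O$ and $E:\nabla^2z\ge F$, then $\sup z\le C\|F/(\det E)^{1/d}\|_{L^d(O)}$, with $C$ depending only on $d$ and the diameter of $O$. It gives $\sup(w-\bar w)\le C\gamma^{1/d}$. Letting $\gamma\to0$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
(a) Let $N$ be the Newtonian potential of $g$, so that $\Delta N=g$, and let $Q=\int\xi\otimes\xi\,d\nu$. Then $Q>0$ and $\operatorname{tr}Q=1$. By \eqref{isoG}, $\GG(\xi)I=\xi\otimes\xi/(\lambda_s+2\mu_s)$ for $|\xi|=1$. So \eqref{unif} with $T=I$ says that $\nabla^2N=(1-f)Q$ in $D$ and $\nabla^2N=0$ outside $\GO$. The function
$$
w=\tfrac12(1-f)\,x\cdot Qx-N
$$
thus satisfies
$$
\nabla^2w=0\ \mbox{ in }D,\qquad \Delta w=1\ \mbox{ in }\GO\setminus D,\qquad \nabla^2w=(1-f)Q\ \mbox{ outside }\GO .
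$$
By Lemma \ref{convex} it is convex. It is affine on each particle, and hence on the convex hull of that particle. Since $\Delta w>0$ almost everywhere outside $D$, this hull lies in $D$ up to a null set. So it equals the particle.

(b) Suppose that $D$ is such a union, of domains $D_k$. They are convex by (a), so the shell $\GO\setminus\overline D$ is connected. Since $\lambda_s+\mu_s>0$, formula \eqref{isoG} shows that the entries of $|\xi|^4\GG(\xi)T$ span all quartic forms as $T$ varies. Let $\psi$ be the convolution of $-g$ with the fundamental solution of $\Delta^2$. By \eqref{unif}, $\nabla^4\psi$ equals a constant $-A$ in $D$ and vanishes outside $\GO$. After subtracting a cubic polynomial, we may assume that $\psi=0$ outside $\GO$. Then $U=q_A+\psi$ is of class $C^3$, it is a cubic polynomial on each $D_k$, and $\Delta U=w$.

Let $z=x_1+ix_2$. Since $\Delta w=1$ in the shell, the functions
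$$
H_1=\bar z-4\p_zw,\qquad H_2=16\,\p_z^2U-\tfrac12(4\p_zw)^2
$$
are holomorphic there, and they are continuous up to the boundary. On $D_k$ we have $4\p_zw=c_k$ and $16\,\p_z^2U=c_k\bar z+\alpha_kz+\beta_k$ for some constants. Hence $\bar z=H_1+c_k$ on $\p D_k$, and $H_2-c_kH_1-\alpha_kz$ is constant on $\p D_k$. Extending this function into $D_k$ by the same constant and using Morera's theorem, we see that it is constant in the whole shell.

If $c_k\ne c_l$ for some $k$ and $l$, it follows that $H_1$ is an affine function of $z$. Then $\p D_k$ lies on a line, which is absurd. So $\nabla w$ has the same value on all the particles. As $w$ is convex, it is affine on the convex hull of $D$, and there is only one particle.

Finally, put $\varphi=\Delta\psi$. On $D$ this is a strictly concave quadratic polynomial, and we place the origin at its critical point. The continuous function $x\cdot\nabla\varphi-2\varphi$ is then constant on $D$, zero outside $\GO$, and harmonic in the shell. So it does not change sign. Its integral is $-4\int\Delta\psi=0$, and therefore it vanishes identically. Thus $\varphi$ is homogeneous and compactly supported, that is, $\varphi=0$. This contradicts $\Delta\varphi=-g$.
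\end{proof}

\section{Inclusions of several phases}

We now prove Theorem \ref{multi}. Let $\Rcal$ be the set of tensors $C$ such that every bounded open set can be partitioned among $C_1,\dots,C_N$ so as to be neutral in $C$. It contains the given phases. Choose $0<\lambda_1\le\lambda_2$ with $\lambda_1I\le C_j\le\lambda_2I$ for all $j$. By the Voigt and Reuss bounds, the same inequalities hold for all tensors in $\Rcal$.

Suppose that a solution has constant strain on an open set $V$ occupied by a tensor $C\in\Rcal$. We may then replace $V$ by an inclusion neutral in $C$, adding a corrector in $H^1_0(V)^d$. The change of stress is divergence free and vanishes outside $V$. So the equation still holds, the solution is unchanged outside $V$, and the energy in $V$ is the same. By the uniform ellipticity, this can be done on countably many disjoint sets at once.

By Theorem \ref{exist} and Proposition \ref{rep}, our inclusions have constant strain on every core copy and on every shell copy. Hence $C_*(G)\in\Rcal$ whenever $C_s,C_c\in\Rcal$ and $G$ is in the relative interior of $\Gcal$. Letting $G$ tend to $\GG(\xi)$ and using the continuity of \eqref{lam}, we see that $\overline\Rcal$ is stable under simple lamination. Thus $\Lcal\subset\overline\Rcal$.

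Let $O\subset\overline\Rcal$ be an open ball containing $C^{(0)}=C_m$. Given $C^{(k)}\in O$, choose $C_s\in\Rcal$ close to $C^{(k)}$. Put $X=C^{(k)}-C_s$ and $G=\int\GG\,dm_0$, with $\GG$ formed from $C_s$, and define the symmetric tensor
$$
C^{(k+1)}=C_s+2(I-XG)^{-1}X .
$$
If $X$ is small enough, then $C^{(k+1)}\in O$. Formula \eqref{lam} with $C_c=C^{(k+1)}$ and $f=1/2$ gives $C_*(G)=C^{(k)}$. So any open set occupied by $C^{(k)}$, with constant strain, can be replaced by a neutral inclusion in which half the volume is made of the given phases. The other half consists of open sets occupied by $C^{(k+1)}$, again with constant strain.

Start with $\GO$ occupied by $C^{(0)}$ and repeat this step. After $k$ steps, the given phases fill all of $\GO$ except a set of volume $2^{-k}|\GO|$, and outside that set neither the tensor nor the strain changes afterwards. For each loading, the energy in $\GO$ does not depend on $k$. By Korn's inequality the correctors are therefore bounded in $H^1_0(\GO)^d$, and the stresses are bounded in $L^2(\GO)$. Strains and stresses converge almost everywhere, hence weakly in $L^2(\GO)$. The limit solves \eqref{lame} for the limiting partition, so $C_m\in\Rcal$. This proves Theorem \ref{multi}.

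\end{document}
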